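\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of the List Edge-Coloring Conjecture\\
for $K_{p-1}$ and $K_{2p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the List Edge-Coloring Conjecture, the chromatic index of
a graph does not increase when each edge must take its color from its
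own list. Jafari recently proved the online form of the conjecture for
$K_{p-1}$ and $K_{2p}$, with $p$ an odd prime, by showing that the
signed number $S_n$ of one-factorizations of $K_n$ satisfies
\[
 S_{p-1}\equiv\left(\frac{-2}{p}\right)\pmod p,
 \qquad
 S_{2p}\equiv-p\pmod{p^2}.
\]
The two congruences were obtained by different methods. We derive both
from one elementary fact: if $p$ divides $k+2$, then the signed count of
a $k$-regular multigraph is, modulo $p$, a linear function of its graph
polynomial. Each congruence then follows from an identity for the
Vandermonde product.
\end{abstract}

\section{Introduction}

Write $\chi'(G)$ for the chromatic index of a multigraph $G$. Its list
version $\chi'_\ell(G)$ is the smallest $k$ such that any assignment of
$k$-element lists to the edges admits a proper edge coloring from those
lists. The List Edge-Coloring Conjecture says that the two numbers
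always agree. It holds for bipartite multigraphs by Galvin's theorem
\cite{Galvin}, and for complete graphs of odd order by a theorem of
H\"aggkvist and Janssen \cite{HJ}.

In the online version, one player repeatedly presents a nonempty set of
uncolored edges, and the other colors a matching inside that set. The
edge-paintability index $\chi'_{\mathrm P}(G)$ is the smallest $k$ for
which the second player can color every edge no later than its $k$th
presentation. One has
\begin{equation}\label{eq:chain}
 \chi'(G)\le\chi'_\ell(G)\le\chi'_{\mathrm P}(G).
\end{equation}

Let $n$ be even. A \emph{one-factorization} of $K_n$ is an unordered
partition of its edges into perfect matchings, called its factors. Two
edges $\{a,c\}$ and $\{b,d\}$ \emph{cross} if $a<b<c<d$. Give a
one-factorization the sign $(-1)^r$, where $r$ counts the crossing pairs
of edges that lie in a common factor, and let $S_n$ be the sum of these
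signs. By the Alon--Tarsi method \cite{AT,EG} in its online form
\cite{SchauzFlexible,SchauzOrientations}, all three indices of $K_n$
equal $n-1$ as soon as $S_n\ne0$. Schauz \cite{SchauzPrime} settled the
order $p+1$ in this way, for odd primes $p$. Our purpose is to give
short proofs of the following two theorems of Jafari \cite{Jafari}, in
which $(\frac{\cdot}{p})$ is the Legendre symbol.

\begin{theorem}[Jafari]\label{thm:pminus1}
If $p$ is an odd prime, then
\[
 S_{p-1}\equiv\left(\frac{-2}{p}\right)\pmod p,
\]
and $\chi'(K_{p-1})=\chi'_\ell(K_{p-1})=\chi'_{\mathrm P}(K_{p-1})=p-2$.
\end{theorem}

\begin{theorem}[Jafari]\label{thm:2p}
If $p$ is an odd prime, then
\[
 S_{2p}\equiv-p\pmod{p^2},
\]
and $\chi'(K_{2p})=\chi'_\ell(K_{2p})=\chi'_{\mathrm P}(K_{2p})=2p-1$.
\end{theorem}

In \cite{Jafari}, the first congruence is extracted from Glynn's theorem
on powers of the determinant \cite{Glynn}, by means of the Frobenius map
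and a divided-difference kernel. The second uses Burnside's lemma for
$\F_p^2$, a classification of the invariant factorizations by starters,
and a cyclotomic evaluation of the signed number of starters. Our proofs
of the two theorems need none of these steps.

What the two orders have in common is a degree. The graph $K_{p-1}$ is
$(p-2)$-regular, and $K_{2p}$ minus a perfect matching is
$(2p-2)$-regular. Both degrees are $-2$ modulo $p$. In such a degree,
the signed count modulo $p$ obeys the same three-term relation as the
graph polynomial $\prod_{ab}(z_a-z_b)$, and hence obeys every linear
relation among graph polynomials. We use this to replace $K_{p-1}$ by
multiples of one perfect matching, and the second graph by multiples of
a union of two perfect matchings. The factorizations of these
multigraphs can be counted by hand.

The ingredients are classical, and we prove them as we go. The
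three-term relation comes from a small case of the Cayley identity for
Pfaffians \cite[Theorem~2.3]{CSS}, and is a modular analogue of
Penrose's binor identity in dimension $-2$ \cite{Penrose}. The passage
to all linear relations is the straightening law of invariant theory;
see \cite{HMSV} for a graphical account. Related results on signed
counts of regular \emph{bipartite} graphs, including an exchange
identity and a degree threshold at $2p-2$, appear in the recent
preprints \cite{RotaP,RotaSat} on Rota's basis conjecture. Beyond
textbook algebra, the only result we use without proof is the online
Alon--Tarsi theorem, on which \cite{Jafari} also relies.

Section~2 proves the linearity statement and the coloring criterion.
Theorems~\ref{thm:pminus1} and~\ref{thm:2p} are proved in Sections~3
and~4. Section~5, which they do not depend on, recovers the deletion
results of \cite{Jafari} for these two families.

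\section{The signed count}

Our graphs have vertex set $\{1,\ldots,n\}$, with $n$ even. They have
no loops, and parallel edges are allowed and regarded as distinct. Every
edge is oriented, and $ab$ denotes an edge from $a$ to $b$; degrees and
matchings ignore the orientation. We write $G+H$ for the disjoint union
of two edge sets, and $rG$ for the sum of $r$ copies of $G$. The edges
of $K_n$ are \emph{increasing}, meaning that $a<b$ for each edge $ab$.

For a perfect matching $M=\{a_1b_1,\ldots,a_{n/2}b_{n/2}\}$, let
$\varepsilon(M)$ be the sign of the permutation
$(a_1,b_1,\ldots,a_{n/2},b_{n/2})$. For a regular graph $G$, put
\[
 S(G)=\sum_{\mathcal F}\prod_{M\in\mathcal F}\varepsilon(M),
 \qquad
 P_G=\prod_{ab\in G}(z_a-z_b),
\]
where $\mathcal F$ runs over the one-factorizations of $G$. Two
increasing edges of $M$ contribute an odd number of inversions exactly
when they cross, so $S(K_n)=S_n$. Note that $P_{G+H}=P_GP_H$, and that
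reversing an edge negates both $S(G)$ and $P_G$.

\subsection{Linearity}

Graph polynomials satisfy the Pl\"ucker relation
\begin{equation}\label{eq:plucker}
 (z_a-z_b)(z_c-z_d)+(z_a-z_c)(z_d-z_b)+(z_a-z_d)(z_b-z_c)=0.
\end{equation}
In degree $k$, the signed count satisfies it modulo $k+2$.

\begin{lemma}[three-term relation]\label{lem:three-term}
If $a,b,c,d$ are distinct vertices and $H+ab+cd$ is $k$-regular, then
\[
 S(H+ab+cd)+S(H+ac+db)+S(H+ad+bc)\equiv0\pmod{k+2}.
\]
\end{lemma}

\begin{proof}
Let $X=(x_{ij})$ be the generic skew-symmetric $n\times n$ matrix over
$\mathbb Q$, and let $f=\Pf(X)$. For $i<j$ put
$\partial_{ij}=-\partial_{ji}=\partial/\partial x_{ij}$, and write
$\partial_G=\prod_{ij\in G}\partial_{ij}$. If $M$ has at least $n/2$
edges, then $\partial_Mf$ equals $\varepsilon(M)$ when $M$ is a perfect
matching and vanishes otherwise. The product rule distributes the edges
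of a $k$-regular graph $G$ among the $k$ factors of $f^k$, so
\begin{equation}\label{eq:derivative}
 \partial_Gf^k=k!\,S(G).
\end{equation}

Put $(w_{ij})=-X^{-1}$. Since $f^2=\det X$, the formulas for the
derivatives of a determinant and of an inverse give
\[
 \partial_{ab}f=w_{ab}f,
 \qquad
 \partial_{cd}w_{ab}=w_{ac}w_{db}+w_{ad}w_{bc}.
\]
With $q=w_{ab}w_{cd}+w_{ac}w_{db}+w_{ad}w_{bc}$, it follows that
\[
 \partial_{ab}\partial_{cd}f^k=kf^k\bigl(q+(k-1)w_{ab}w_{cd}\bigr).
\]
The case $k=1$ shows that $g=fq$ is the integer polynomial
$\partial_{ab}\partial_{cd}f$, of degree $n/2-2$. Summing over the
cyclic permutations of $b,c,d$, which fix $q$, we get
\[
 (\partial_{ab}\partial_{cd}+\partial_{ac}\partial_{db}
  +\partial_{ad}\partial_{bc})f^k=k(k+2)\,gf^{k-1}.
\]
Now apply $\partial_H$. By \eqref{eq:derivative}, the left side becomes
$k!$ times the sum in the lemma. In each nonzero term of the product
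rule for $\partial_H(gf^{k-1})$, the $k-1$ copies of $f$ receive
disjoint perfect matchings, and permuting these does not change the
term. So $\partial_H(gf^{k-1})$ is an integer multiple of $(k-1)!$, and
the right side becomes a multiple of $(k+2)\,k!$.
\end{proof}

\begin{proposition}[linearity]\label{prop:linear}
Fix $n$ and $k$, and let $p$ be a prime dividing $k+2$. There is a
linear map $\lambda\colon\F_p[z_1,\ldots,z_n]\to\F_p$ such that
\[
 \lambda(P_G)=S(G)\bmod p
 \qquad\text{for every $k$-regular graph $G$.}
\]
\end{proposition}

\begin{proof}
Call a $k$-regular graph \emph{standard} if its edges are increasing
and it has no nested pair $ad,bc$ with $a<b<c<d$. The lexicographically
leading monomial of its polynomial is $\prod_{ab\in G}z_a$. This
monomial determines the multiset of tails and, by regularity, the
multiset of heads. As there is no nesting, the graph is obtained by
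joining the $i$th smallest tail to the $i$th smallest head. Thus the
polynomials of the standard graphs have distinct leading monomials and
are linearly independent. We may therefore choose $\lambda$ so that
$\lambda(P_G)=S(G)$ in $\F_p$ for all standard $G$.

For general $G$, we may assume that the edges are increasing, and we
use induction on $\sum_{ab\in G}(b-a)^2$. If $G$ is not standard, write
$G=H+ad+bc$ with $a<b<c<d$, and put $G'=H+ac+bd$ and $G''=H+ab+cd$. By
\eqref{eq:plucker} and Lemma~\ref{lem:three-term},
\[
 P_G=P_{G'}-P_{G''},
 \qquad
 S(G)\equiv S(G')-S(G'')\pmod p.
\]
The sum of squares is smaller for $G'$ by $2(b-a)(d-c)$, and smaller
still for $G''$. This completes the induction.
\end{proof}

\subsection{Two known reductions}

The next two statements are not new; we include their proofs for
completeness. The first is part of \cite[Proposition~6.1]{Jafari}.

\begin{lemma}[prescribing one factor]\label{lem:prescribe}
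If $n\ge4$ and $I$ is a perfect matching of $K_n$, then
\[
 S_n=(n-3)!!\,\varepsilon(I)\,S(K_n-I).
\]
\end{lemma}

\begin{proof}
Apply a vertex permutation $\pi$ to a one-factorization of $K_n$. The
sign of each of its $n-1$ factors is multiplied by $\sgn\pi$. Making the
edges increasing again takes one reversal for each inversion of $\pi$.
The total change of sign is $(\sgn\pi)^n=1$. Hence the signed number
$\varepsilon(I)S(K_n-I)$ of factorizations containing $I$ is the same
for all $I$. Each factorization contains exactly one of the $(n-3)!!$
perfect matchings that join $1$ to $2$.
\end{proof}

The second is due to Ellingham and Goddyn \cite{EG} and, in the present
form, to Schauz \cite{SchauzOrientations}; the argument below is
essentially that of \cite[Proposition~2.2]{Jafari}. It rests on the
online Alon--Tarsi theorem \cite{SchauzFlexible,SchauzNull}, which for
line graphs reads as follows. If $G$ is simple and
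$\prod_{e\in G}t_e^{k-1}$ has a nonzero coefficient in the graph
polynomial of the line graph of $G$, then $\chi'_{\mathrm P}(G)\le k$.

\begin{proposition}[coloring criterion]\label{prop:color}
If $G$ is simple and $k$-regular and $S(G)\ne0$, then
$\chi'(G)=\chi'_\ell(G)=\chi'_{\mathrm P}(G)=k$.
\end{proposition}

\begin{proof}
Order the edges. The polynomial $Q$ of the line graph is the product,
over the vertices $v$, of the Vandermonde products in the variables
$t_e$ with $e\ni v$. It is homogeneous of degree $(k-1)|E(G)|$. Write
$[k]=\{1,\ldots,k\}$ and $N(a)=\prod_{b\in[k]\setminus\{a\}}(a-b)$. By
Lagrange interpolation, $\sum_{a\in[k]}a^j/N(a)$ is $0$ for $j<k-1$ and
$1$ for $j=k-1$. So the coefficient of $\prod_et_e^{k-1}$ in $Q$ is
\[
 \sum_{c\colon E(G)\to[k]}\frac{Q(c)}{\prod_eN(c(e))}.
\]
The term of $c$ vanishes unless $c$ is proper. In that case each color
is used $n/2$ times, and the term is a fixed nonzero constant times
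$\prod_v\sgn\rho_v$, where the permutation $\rho_v$ lists the colors at
$v$ in the order of the edges.

Consider the bijection $(v,e)\mapsto(v,c(e))$ from the incident pairs
to $[n]\times[k]$. If both sets are ordered by vertex first, its sign is
$\prod_v\sgn\rho_v$. Now order the incident pairs by edge, tail before
head, and order $[n]\times[k]$ by color first. The sign becomes
$\prod_a\varepsilon(c^{-1}(a))$, since grouping the edges by color only
permutes blocks of length two. Neither change of order depends on $c$.
The coefficient is therefore a nonzero constant times $k!\,S(G)$, and so
$\chi'_{\mathrm P}(G)\le k$. Since $\chi'(G)\ge k$, the result follows
from \eqref{eq:chain}.
\end{proof}

\section{Complete graphs of order \texorpdfstring{$p-1$}{p-1}}

From now on $p$ is an odd prime and $m=(p-1)/2$. In this section
$n=p-1$ and $k=p-2$. We expand the Vandermonde product $P_{K_n}$ by
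Torelli's identity (see \cite[(4.6)]{Knuth}), reduced modulo $p$.

\begin{lemma}[Torelli]\label{lem:torelli}
Over $\F_p$, with $M$ running over the perfect matchings of $K_n$,
\begin{equation}\label{eq:torelli}
 \sum_M\varepsilon(M)P_{kM}=m!\,P_{K_n}.
\end{equation}
\end{lemma}

\begin{proof}
The left side is the Pfaffian of the skew-symmetric matrix
$\bigl((z_a-z_b)^k\bigr)$. It vanishes when two variables are equal and
has degree $mk=\binom n2$, so it is a constant multiple of $P_{K_n}$.
The constant is its coefficient of $\prod_az_a^{n-a}$. An edge $ab$ of a
contributing matching must satisfy $(n-a)+(n-b)=k$, that is,
$b=n+1-a$. This leaves a single matching, which has no crossings, and
it contributes
\[
 \prod_{a=1}^m(-1)^{a-1}\binom{p-2}{a-1}\equiv\prod_{a=1}^ma=m!\pmod p.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pminus1}]
In a one-factorization of $kM$, label the factors by the $k$ copies of
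one edge of $M$. The copies of each other edge can be distributed among
them in $k!$ ways. Since $k$ is odd and $k!\equiv1$ by Wilson's theorem,
\[
 S(kM)=(k!)^{m-1}\varepsilon(M)^k\equiv\varepsilon(M)\pmod p.
\]
Apply the map $\lambda$ of Proposition~\ref{prop:linear} to
\eqref{eq:torelli}. Each of the $(p-2)!!$ perfect matchings contributes
$1$, so
\[
 m!\,S_{p-1}\equiv(p-2)(p-4)\cdots(p-2m)\equiv(-2)^m\,m!\pmod p.
\]
Thus $S_{p-1}\equiv(-2)^m\equiv(\frac{-2}{p})$ by Euler's criterion.
Proposition~\ref{prop:color} gives the coloring statement.
\end{proof}

\section{Complete graphs of order \texorpdfstring{$2p$}{2p}}

Now let $n=2p$ and $k=2p-2$. For $1\le i\le p$, put $u_i=2i-1$ and
$v_i=2i$, and write $x_i=z_{u_i}$ and $y_i=z_{v_i}$. A permutation
$\sigma$ of $\{1,\ldots,p\}$ gives a perfect matching
\[
 M_\sigma=\{u_iv_{\sigma(i)}:1\le i\le p\},
 \qquad
 \varepsilon(M_\sigma)=\sgn\sigma.
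\]
Put $I=M_{\id}$. We reduce the $k$-regular graph $K_{2p}-I$ to graphs of
the following two kinds.

\begin{lemma}[two direct counts]\label{lem:counts}
The following hold modulo $p$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If two vertices of a regular graph $G$ are joined by at least $p$
edges, then $S(G)\equiv0$.
\item The count $S\bigl((p-1)(I+M_\sigma)\bigr)$ is $1$ if $\sigma$ is a
$p$-cycle, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Orient $p$ of these edges alike and permute them cyclically. This
preserves the signs of factorizations. It fixes no factorization,
because $n\ge4$ and so a factor containing a moved edge also contains an
unmoved one. Hence every orbit has size $p$.

(ii) If $\sigma$ has $c$ cycles, then $I+M_\sigma$ consists of $c$ even
cycles, a fixed point giving a cycle of length two. On each of them, a
factor follows either $I$ or $M_\sigma$, and exactly $p-1$ factors do
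each. The sign of a factor is the product of the signs of those cycles
of $\sigma$ on which it follows $M_\sigma$. As $p-1$ is even, every
factorization is positive. To specify an ordered factorization, choose
for each cycle the factors that follow $I$, and then distribute the
$p-1$ copies of each of the $2p$ edges. Thus the count is
\[
 \frac1{(2p-2)!}\binom{2p-2}{p-1}^{c}(p-1)!^{\,2p}
 =\binom{2p-2}{p-1}^{c-1}(p-1)!^{\,2p-2}.
\]
The binomial coefficient is divisible by $p$, and $(p-1)!\equiv-1$.
\end{proof}

\begin{proposition}\label{prop:cocktail}
$S(K_{2p}-I)\equiv-1\pmod p$.
\end{proposition}

\begin{proof}
Work over $\F_p$, with $\lambda$ as in Proposition~\ref{prop:linear}.
Each of
\[
 A=\prod_{i<j}(x_i-x_j)(y_i-y_j),\quad
 B=\prod_{i<j}(x_i-y_j)(y_i-x_j),\quad
 C_\sigma=\prod_i(x_i-y_{\sigma(i)})^{p-1}
\]
is the polynomial of a $(p-1)$-regular graph, and $P_{K_{2p}-I}=AB$.
Since
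\[
 (x-y)^{p-1}=\frac{x^p-y^p}{x-y}=\sum_{r=0}^{p-1}x^{p-1-r}y^r,
\]
the matrix $\bigl((x_i-y_j)^{p-1}\bigr)$ is a product of two Vandermonde
matrices, one with decreasing and one with increasing exponents. Taking
determinants, and using $\binom p2\equiv m\pmod2$, gives
\begin{equation}\label{eq:det}
 (-1)^mA=\sum_\sigma\sgn(\sigma)\,C_\sigma.
\end{equation}

Multiply \eqref{eq:det} by $B$. If $\sigma(i)\ne i$ for some $i$, then
the graph of $C_\sigma B$ has $p$ edges between $u_i$ and
$v_{\sigma(i)}$. By Lemma~\ref{lem:counts}(i), only $\sigma=\id$
survives:
\[
 (-1)^m\lambda(AB)=\lambda(C_{\id}B).
\]

Next, by \eqref{eq:plucker},
\[
 B=\prod_{i<j}\bigl[(x_i-x_j)(y_i-y_j)-(x_i-y_i)(x_j-y_j)\bigr].
\]
Expand this product. One term is $A$. Every other term is, up to sign,
the polynomial of a $(p-1)$-regular graph containing an edge of $I$, and
$C_{\id}$ supplies $p-1$ more copies of that edge. By
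Lemma~\ref{lem:counts}(i) again,
\[
 \lambda(C_{\id}B)=\lambda(C_{\id}A).
\]

Finally, multiply \eqref{eq:det} by $C_{\id}$. There are $(p-1)!$ cycles
of length $p$, all of them even permutations, so
Lemma~\ref{lem:counts}(ii) gives
\[
 (-1)^m\lambda(C_{\id}A)=(p-1)!=-1.
\]
Together these three equalities give $\lambda(AB)=-1$.
\end{proof}

In \cite[(6.10)]{Jafari}, this residue is deduced from
Theorem~\ref{thm:2p}. We argue in the opposite direction.

\begin{proof}[Proof of Theorem~\ref{thm:2p}]
Apart from $p$ itself, the odd numbers $1,3,\ldots,2p-3$ represent each
of the residues $1,\ldots,p-2$ once. Hence
$(2p-3)!!\equiv p\,(p-2)!\equiv p\pmod{p^2}$. By
Lemma~\ref{lem:prescribe} and Proposition~\ref{prop:cocktail},
\[
 S_{2p}=(2p-3)!!\,S(K_{2p}-I)\equiv-p\pmod{p^2}.
\]
In particular $S_{2p}\ne0$, and Proposition~\ref{prop:color} applies.
\end{proof}

\section{Deleting factors}

The two corollaries below are also due to Jafari
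\cite[Section~6]{Jafari}.

\begin{corollary}[deleting one factor]
Let $n\in\{p-1,2p\}$ with $n\ge4$, and let $J$ be a perfect matching of
$K_n$. Then all three indices of $K_n-J$ equal $n-2$.
\end{corollary}

\begin{proof}
Since $S_n\ne0$, Lemma~\ref{lem:prescribe} gives $S(K_n-J)\ne0$. Apply
Proposition~\ref{prop:color}.
\end{proof}

Keep the notation of Section~4, with indices read modulo $p$. For
$d\in\F_p$, let $M_d$ be the matching of the even permutation
$i\mapsto i+d$. Let $L$ consist of the two cliques on the $u_i$ and on
the $v_i$, with increasing edges, and put $G_D=L+\sum_{d\in D}M_d$. Up
to orientation, this is $K_{2p}$ with the matchings $M_d$, $d\notin D$,
removed. We use the translation argument of \cite{Jafari}, with
Proposition~\ref{prop:cocktail} in place of the starter sum.

\begin{corollary}[cyclic deletions]
If $D\subset\F_p$ and $1\le|D|\le p-1$, then
$S(G_D)\equiv(-1)^m|D|\pmod p$. Hence all three indices of $G_D$ equal
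$p-1+|D|$.
\end{corollary}

\begin{proof}
Each of the shifts $u_i\mapsto u_{i+1}$ and $v_i\mapsto v_{i+1}$ is an
even permutation that reverses $p-1$ edges of $L$. Each therefore
preserves the signs of factorizations, while translating $D$. Their
product $\tau$ has order $p$ and preserves $D$, so modulo $p$ we need
only count the factorizations fixed by $\tau$.

A $\tau$-invariant perfect matching is a single edge orbit meeting both
cliques, so it is some $M_d$. In a fixed factorization of $G_D$, the
number of invariant factors is thus at most $|D|$. It is also congruent
to $p-1+|D|$ modulo $p$, so it equals $|D|-1$. Such a factorization
therefore amounts to a choice of $d\in D$ and a fixed factorization of
$G_{\{d\}}$, and the two factorizations have the same sign. Shifting the
$v_i$ shows that the signed number $R$ of fixed factorizations of
$G_{\{d\}}$ does not depend on $d$. Hence $S(G_D)\equiv|D|R$.

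For $D=\F_p\setminus\{0\}$, the graph $G_D$ is $K_{2p}-I$ with
$\binom p2$ edges reversed. Proposition~\ref{prop:cocktail} then gives
$R\equiv(-1)^m$, and Proposition~\ref{prop:color} finishes the proof.
\end{proof}

\section*{Conclusion}

Both congruences come from Proposition~\ref{prop:linear}, applied with
$k+2=p$ and with $k+2=2p$. For $n\ge4$, these are the only multiples of
$p$ at which a nonzero residue is possible. To see this, place the
vertices on a circle. The three-term relation replaces two crossing
chords by the two noncrossing pairs on the same four vertices, each of
smaller total length. So $S(G)$ is congruent to a combination of the
counts of graphs without crossings. Such a graph is outerplanar, so it
has a vertex with at most two neighbors, and hence at least $k/2$
mutually parallel edges. If $k+2\ge3p$, then $k/2\ge p$, and the proof
of Lemma~\ref{lem:counts}(i) gives $p\mid S(G)$. This explains why the
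orders $p-1$ and $2p$ appear together, and why the same argument reaches
no further multiple of $p$.

\end{document}
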